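\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\Vol{{\rm Vol}}
\def\diag{{\rm diag}}
\def\sol{{\rm sol}}
\def\fail{{\rm fail}}
\def\tot{{\rm tot}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}}{$\Box$\vspace{2ex}}

\title{A direct proof that a positive proportion of plane cubics fail the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhargava proved that a positive proportion of integral ternary cubic forms fail the Hasse principle, using the theorems of Bhargava and Shankar on the average sizes of $3$- and $5$-Selmer groups. We give a short proof that quotes no Selmer average, no count of orbits, and no squarefree sieve. The case-by-case study of cusps behind those results is replaced by a single dimension count, which is the same in degrees $3$ and $5$.
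\end{abstract}

\section{Introduction}

A variety over $\Q$ \emph{fails the Hasse principle} if it has points over $\R$ and over every $\Q_p$, but none over $\Q$. A conic never does so. A plane cubic can, as Selmer~\cite{Selmer} showed with the example
$$3x^3+4y^3+5z^3=0.$$
Poonen and Voloch~\cite{PV} proved that a positive proportion of plane cubics have points everywhere locally, and asked how many have rational points. Bhargava~\cite{Bh} then proved that failure and success of the Hasse principle both occur with positive lower density.

His proof of failure is a deduction from three theorems of Bhargava and Shankar: the asymptotic count of classes of ternary cubic forms~\cite{BS3}, the average size of the $3$-Selmer group~\cite{BS3}, and that of the $5$-Selmer group~\cite{BS5}. Nearly all of the work lies in these theorems. For the last one, the cusp of a fundamental domain in a $50$-dimensional space is divided into thousands of regions, which are handled by a list of reducibility criteria and a combinatorial certificate. The recent axiomatic treatment~\cite{BSW} also takes this combinatorial verification as an input.

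In this article we prove Bhargava's theorem without quoting any of the three, and without a case analysis of the cusp.

\subsection{Main results}

Identify real ternary cubic forms with points of $\R^{10}$. Let $B\subset\R^{10}$ be the closure of a bounded open neighbourhood of $0$. Write $N_\tot(t,B)$ for the number of integral forms in $tB$. Among these, let $N_\fail(t,B)$ count those whose curve fails the Hasse principle, and $N_\sol(t,B)$ those whose curve has a rational point. The main theorem of~\cite{Bh} is the following.

\begin{theorem}\label{main}
For every $B$, we have $\displaystyle\liminf_{t\to\infty}\frac{N_\fail(t,B)}{N_\tot(t,B)}>0$.
\end{theorem}

Its companion takes only a few more lines. As in~\cite{Bh}, it depends on the theorem of Bhargava and Skinner~\cite{BSk} that a positive proportion of elliptic curves over $\Q$, ordered by height, have rank one. That theorem is not used for Theorem~\ref{main}.

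\begin{theorem}\label{main2}
For every $B$, we have $\displaystyle\liminf_{t\to\infty}\frac{N_\sol(t,B)}{N_\tot(t,B)}>0$.
\end{theorem}

The paper \cite{Bh} also has analogues for binary quartics and pairs of quadrics, which we do not treat.

\subsection{Method of proof}

We keep Bhargava's idea of comparing degree $3$ with degree $5$. For $n=3$ or $5$, a volume computation gives an average of $n$ nontrivial locally soluble genus one models of degree $n$ per elliptic curve. A curve of rank $r$ accounts for $n^r-1$ soluble ones. So $5^r-1$ has average at most $5$. This forces $3^r-1$ to have average at most $2.3$, and the remaining $0.7$ cubics per curve fail the Hasse principle.

The difficulty is to show that the volume gives the true count, that is, that few nontrivial integral orbits lie far out in the cusp. Our new ingredient is Lemma~\ref{key}, which treats all directions in the cusp at once. In a given direction, the lattice points are confined to a coordinate subspace $W$, which is stable under a parabolic subgroup $P$. After we discard a thin set of elliptic curves, $W$ is transverse to the orbits. Transversality implies that the Haar measure decays faster than the number of lattice points grows, unless $\dim W=\dim P+2$. In that case $P$ carries each $v\in W$ to $-v$. Then $v$ represents an $n$-torsion class equal to its own negative, so $v$ is trivial. Discarding the thin set costs nothing, because the cubics with those Jacobians have density zero.

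The other ideas are borrowed, although we give the proofs. The averaging in Section~3, and the weights and volumes in Section~4, follow Bhargava and Shankar~\cite{BS2,BS3,BS5} and Poonen's account~\cite{Po}. In Lemma~\ref{tail}, the treatment of local solubility comes from~\cite{PV}, and the substitution $f\mapsto f'$ from the squarefree sieve of~\cite{Bsieve,BS3}; here it is needed at only one prime per rational orbit. Dimension counts have been used for Selmer groups over function fields by de~Jong~\cite{dJ} and Landesman~\cite{La}.

Beyond textbook algebraic geometry, the proof of Theorem~\ref{main} quotes the algebra of genus one models (Theorem~\ref{models}), the reduction theory and Tamagawa number of $\SL_n$, Hilbert's irreducibility theorem, and Ekedahl's lemma. Each is stated where it is used.

\section{Genus one models of degree $n\in\{3,5\}$, and a thin set of elliptic curves}

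For $a=(a_4,a_6)$, put $\Delta(a)=4a_4^3+27a_6^2$, and let $E_a$ be the curve $y^2=x^3+a_4x+a_6$. We use the following representations $V$, of dimension $m$, of groups $G$.

\begin{itemize}
\item[$n=3$:] $V$ is the space of ternary cubic forms, so $m=10$. The group $G=\PGL_3$ acts by $gv=(\det g)^{-1}v((x,y,z)g)$. Let $C_v\subset\P^2$ be the curve $v=0$. Put
$$\sigma(a)=y^2z-x^3-a_4xz^2-a_6z^3,\qquad g_t=\diag(t^2,t^3,1).$$

\item[$n=5$:] $V$ is the space of alternating $5\times5$ matrices of linear forms in ${\bf x}=(x_1,\dots,x_5)$, so $m=50$. The group
$$G=\{(g',g'')\in\GL_5\times\GL_5:(\det g')^2\det g''=1\}/\{(c,c^{-2}):c\in{\mathbb G}_m\}$$
acts by $v({\bf x})\mapsto g'v({\bf x}g'')g'^{\top}$. Let $C_v\subset\P^4$ be cut out by the $4\times4$ Pfaffians of $v$. With $\ell=-a_4x_2-a_6x_1$, put
$$\sigma(a)=\begin{pmatrix}0&\ell&x_5&x_4&x_3\\&0&x_4&x_3&x_2\\&&0&-x_2&0\\&&&0&x_1\\&&&&0\end{pmatrix},$$
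where only the upper half is shown. This defines the image of $E_a$ under $(1:x:y:x^2:xy)$. Also put
$$g_t=\bigl(\diag(t^{-17},t^{-12},t^{-7},t^{-2},t^{3}),\ \diag(1,t^{10},t^{15},t^{20},t^{25})\bigr).$$
\end{itemize}
In both cases $\dim G=m-2$, and
\begin{equation}\label{scale}
g_t\,\sigma(t^{2m/5}a_4,\,t^{3m/5}a_6)=t\,\sigma(a).
\end{equation}
Moreover $G=\widetilde G/\mu_n$, where $\widetilde G$ is $\SL_3$ or $\SL_5\times\SL_5$. For a principal ideal domain $A$, the map $\widetilde G(A)\to G(A)$ has kernel $\mu_n(A)$ and cokernel $A^\times/A^{\times n}$. It is therefore an isomorphism for $A=\Z$ and $A=\R$.

We call $v\in V(K)$ \emph{soluble} over $K$ if $C_v(K)\neq\emptyset$. The next theorem is purely algebraic. For the invariants and parts (a) and (b), see \cite[\S\S4--6]{F1} and \cite[\S4]{BH}. For (c), see \cite[Theorem~3.8]{CFS} and \cite[Theorem~2.2]{F2}.

\begin{theorem}\label{models}
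There is a $G$-invariant polynomial map $\pi:V\to\A^2$ over $\Q$, with components homogeneous of degrees $2m/5$ and $3m/5$, such that $\pi(\sigma(a))=a$. Let $K$ be a field of characteristic $0$, and let $a\in K^2$ with $\Delta(a)\ne0$.
\begin{itemize}
\item[{\rm(a)}] The fibre $\pi^{-1}(a)$ is a single $G(\overline K)$-orbit. For $v\in V(K)$ in this fibre, $C_v$ is a smooth genus one normal curve of degree $n$ with Jacobian $E_a$. The stabilizer $G_v$ is $E_a[n]$, acting on $C_v$ by translations.
\item[{\rm(b)}] The soluble $G(K)$-orbits in this fibre are in bijection with $E_a(K)/nE_a(K)$.
\item[{\rm(c)}] If $K=\Q_p$ and $a\in\Z_p^2$, then each of these soluble orbits meets $V(\Z_p)$.
\end{itemize}
\end{theorem}

Let $V^\circ$ be the open set where $\Delta(\pi(v))\neq0$. Since $n$ is odd, every $v\in V^\circ(\R)$ is soluble. By (b), it is $G(\R)$-equivalent to $\sigma(\pi(v))$.

Fix a nonzero invariant top form $dg$ on $G$, defined over $\Q$. It is bi-invariant, and $G$ preserves the standard form $dv$ on $V$. The map $\Phi:G\times\A^2\to V$ given by $\Phi(g,a)=g\sigma(a)$ is dominant, so
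\begin{equation}\label{jac}
\Phi^*dv=J\,dg\,da
\end{equation}
for a nonzero polynomial $J=J(a)$. The scaling in (\ref{scale}) multiplies both $dv$ and $da$ by $t^m$. Hence $J(t^{2m/5}a_4,t^{3m/5}a_6)=J(a)$, and $J$ is a constant in $\Q^\times$. Thus $\Phi$ is \'etale. Its fibres over $V^\circ$ all have $n^2$ points, so it is finite over $V^\circ$. Consequently $G(K)$ acts properly on $V^\circ(K)$ when $K$ is $\R$ or $\Q_p$.

We call $v\in V^\circ(\Q)$ \emph{trivial} if it is $G(\Q)$-equivalent to $\sigma(\pi(v))$. Note that $\pi(-v)=\pi(v)$.

\begin{lemma}\label{sym}
Let $v\in V^\circ(\Q)$.
\begin{itemize}
\item[{\rm(a)}] If $-v\in G(\Q)v$, then $v$ is trivial.
\item[{\rm(b)}] No proper parabolic subgroup of $G$ contains $G_v$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $v=g\sigma(a)$ with $g\in G(\overline\Q)$. The class of the cocycle $\tau\mapsto g^{-1}\tau(g)$ in $H^1(\Q,E_a[n])$ depends only on $G(\Q)v$, and vanishes exactly when $v$ is trivial. By (\ref{scale}) we have $-v=gg_{-1}\sigma(a)$. The element $g_{-1}$ acts on $E_a$ by $y\mapsto-y$, so conjugation by it inverts translations. The class of $-v$ is therefore the negative of the class of $v$. If the two are equal, they vanish, since $n$ is odd.

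(b) Lift two generators of $G_v=E_a[n]$ to $\widetilde G(\overline\Q)$. Their commutator lies in $\mu_n$. It is nontrivial, because on linear forms it is given by the Weil pairing~\cite[\S23]{Mu}. So in each factor $\SL_n$ it is a scalar $\zeta$ of order $n$. If both lifts preserve a $k$-dimensional subspace of the standard representation of that factor, then determinants on the subspace give $\zeta^k=1$. Hence $k=0$ or $n$.
\end{proof}

A subset of $\Q^k$ is \emph{thin} if it is covered by finitely many proper subvarieties and finitely many sets $\psi(Z(\Q))$, where $Z$ is an integral variety and $\psi:Z\to\A^k$ is dominant and generically finite of degree greater than $1$. We use Hilbert's irreducibility theorem in the following form \cite[Ch.~3]{Se}: the proportion of the integer points of a box that lie in a fixed thin set tends to $0$ as all side lengths tend to infinity.

\begin{lemma}\label{thin}
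There is a thin set $\Theta\subset\Q^2$, containing the zeros of $\Delta$, such that the following hold for both values of $n$ and all $a\in\Q^2\setminus\Theta$.
\begin{itemize}
\item[{\rm(a)}] $E_a$ has no Galois-stable subgroup of order $n$.
\item[{\rm(b)}] If $W\subset V$ is a coordinate subspace and $v\in W(\Q)$ satisfies $\pi(v)=a$, then $d\pi_v$ is surjective on $W$, and $W\cap\pi^{-1}(a)$ is geometrically irreducible of dimension $\dim W-2$.
\end{itemize}
\end{lemma}

\begin{proof}
The subgroups of order $n$ form an irreducible cover of the $a$-plane of degree $n+1$, so (a) fails only on a thin set.

There are finitely many $W$, so we may treat them separately. If $\pi|_W$ is not dominant, then $\pi(W(\Q))$ is thin and we put it in $\Theta$. Otherwise, let $Z$ be the normalization of $\A^2$ in the algebraic closure of $\Q(a_4,a_6)$ inside $\Q(W)$. As $W$ is normal, $\pi|_W$ factors through $Z$. If $Z\to\A^2$ has degree greater than $1$, then $\pi(W(\Q))$ is again thin. If it has degree $1$, the generic fibre of $\pi|_W$ is geometrically irreducible. Then $\pi|_W$ is smooth with geometrically irreducible fibres over a dense open set, whose complement we put in $\Theta$.
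\end{proof}

We call $v\in V(\Q)$ \emph{generic} if $\pi(v)\notin\Theta$ and $v$ is not trivial. This depends only on $G(\Q)v$. By Lemma~\ref{thin}(a), a generic element has trivial stabilizer in $G(\Q)$.

\emph{The non-generic elements form a thin subset of $V(\Q)$.} Indeed, the trivial ones are images of rational points under $\Phi$, which has degree $n^2$. Also $\pi^{-1}(\Theta)$ is thin: the generic fibre of $\pi$ is geometrically irreducible by Theorem~\ref{models}(a), so an irreducible cover of $\A^2$ pulls back to a cover of $V$ that is generically irreducible of the same degree.

\section{Most generic integral orbits contain a model with small coefficients}

Define heights by $H(a)=\max\{|a_4|^{1/4},|a_6|^{1/6}\}$ and $H(v)=H(\pi(v))$. There are $(4+o(1))T^{10}$ pairs $a\in\Z^2$ with $H(a)\le T$. Throughout, $T\geq1$ and $X=T^{10/m}$, so that $H(Xv)=TH(v)$. Let $|v|$ be the largest absolute value of a coordinate of $v$. Let $\OO_n(T)$ be the set of $G(\Z)$-orbits of generic $v\in V(\Z)$ with $H(v)\le T$.

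\begin{theorem}\label{tight}
For each $\varepsilon>0$ there is an $R$ such that, for every $T$, all but at most $\varepsilon T^{10}$ of the orbits in $\OO_n(T)$ contain an element $v$ with $|v|\le RX$.
\end{theorem}

Let $\g$ be the Lie algebra of $G$, and let $\mathfrak t$ be its real diagonal subalgebra, with a norm $\|\cdot\|$. Below, $\beta$ runs over all roots, and $\alpha$ runs over the $m$ weights of the coordinates $v_\alpha$ of $V$. The weights sum to zero. Write $s^-=\max\{0,-s\}$, and for $\lambda\in\mathfrak t$ put
\begin{align*}
W_\lambda&=\{v\in V:v_\alpha=0\text{ whenever }1+\alpha(\lambda)<0\},\\
h(\lambda)&=\sum_\beta\beta(\lambda)^--\sum_\alpha(1+\alpha(\lambda))^-.
\end{align*}
The first sum will measure the decay of Haar measure in the cusp. The second will measure the excess of lattice points over volume.

\begin{lemma}\label{key}
There is a $c>0$ such that $h(\lambda)\ge c\|\lambda\|$ whenever $W_\lambda$ contains a generic element.
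\end{lemma}

\begin{proof}
Let $\lambda\ne0$, and let $v\in W=W_\lambda$ be generic, with $a=\pi(v)$. We first show that $h(\lambda)>0$.

Grade $\g$ by the eigenvalues of $\lambda$, and $V$ by the eigenvalues of $1+\lambda$. Write $\g_{\ge s}$ and $V_{\ge s}$ for the parts of degree at least $s$. Then $W=V_{\ge0}$ and $\g_{\ge s}W\subset V_{\ge s}$. In particular $W$ is stable under the proper parabolic $\Q$-subgroup $P$ with Lie algebra $\g_{\geq0}$.

Since $G_v$ is finite, $\g v$ has dimension $m-2$. It lies in the kernel of $d\pi_v$, so Lemma~\ref{thin}(b) gives $V=\g v+W$. For every $s\le0$, the map $\xi\mapsto\xi v$ therefore induces a surjection $\g/\g_{\ge s}\to V/V_{\ge s}$. Hence the integrand in
$$h(\lambda)=\int_{-\infty}^0\bigl(\dim\g/\g_{\ge s}-\dim V/V_{\ge s}\bigr)\,ds$$
is nonnegative. For $s$ just below $0$ it equals $\dim W-\dim P-2$.

Suppose that $h(\lambda)=0$. Then $\dim P=\dim W-2$, which is the dimension of the irreducible variety $W\cap\pi^{-1}(a)$. Stabilizers are finite, so the $P$-orbits of $v$ and $-v$ are both open in this variety, and they coincide. Thus $gv=-v$ for some $g\in P(\overline\Q)$. The group $P\cap G_v$ is a Galois-stable subgroup of $E_a[n]$. It is proper by Lemma~\ref{sym}(b), and hence trivial by Lemma~\ref{thin}(a). So $g$ is unique, and therefore rational. By Lemma~\ref{sym}(a), $v$ is trivial, a contradiction. This proves that $h(\lambda)>0$.

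Now let $\Lambda$ be the set of all $\lambda$ for which $W_\lambda$ contains a generic element. It is the union, over generic $v$, of the closed polyhedra
$$\{\lambda:1+\alpha(\lambda)\ge0\text{ whenever }v_\alpha\ne0\},$$
and only finitely many different polyhedra occur. Each is bounded. Otherwise some $\mu\ne0$ would satisfy $\alpha(\mu)\ge0$ whenever $v_\alpha\neq0$. Then $e^{-s\mu}v$ would converge in $V^\circ(\R)$ as $s\to+\infty$, contradicting properness. So $\Lambda$ is compact. The function $h(\lambda)/\|\lambda\|$ is continuous and positive on $\Lambda\setminus\{0\}$, and near $0$ the function $h$ agrees with the norm $\frac12\sum_\beta|\beta(\lambda)|$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tight}]
Let $S\subset V(\Z)$ be the union of the orbits in $\OO_n(T)$ having no element with $|v|\le RX$. Fix a compact neighbourhood $U$ of $1$ in $G(\R)$, and let $D$ be the compact set $U\sigma([-1,1]^2)$. Each $v\in S$ equals $Xg_0\sigma(a)$ for some $g_0\in G(\R)$ and $a\in[-1,1]^2$, and then $v\in XgD$ for all $g\in g_0U^{-1}$. Since $G(\Z)$ acts freely on $S$, unfolding gives
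\begin{equation}\label{unfold}
\Vol(U)\cdot\#(G(\Z)\backslash S)\le\int_{G(\Z)\backslash G(\R)}\#(S\cap XgD)\,dg.
\end{equation}

By reduction theory for $\SL_n(\Z)$ \cite[\S1]{Bo}, each coset has a representative $g=ue^\mu k$. Here $u$ lies in a fixed compact set of upper unipotent matrices, $k$ is orthogonal, and $\mu\in\mathfrak t$ satisfies $\beta(\mu)\ge-O(1)$ for all positive roots $\beta$. On this Siegel set $e^{-\mu}g$ is bounded, and the Haar measure is
$$\exp\Bigl(-\sum_{\beta>0}\beta(\mu)\Bigr)du\,d\mu\,dk\ \ll\ \exp\Bigl(-\sum_\beta\beta(\mu)^-\Bigr)du\,d\mu\,dk.$$
So there is a constant $C\ge2$ such that every $v\in XgD$ satisfies
\begin{equation}\label{box}
|v_\alpha|\le CXe^{\alpha(\mu)}=e^{L(1+\alpha(\lambda))},\qquad\text{where } L=\log(CX),\quad\lambda=\mu/L.
\end{equation}
All integer points of this box lie in $W_\lambda$, and their number is at most
$$3^m\prod_\alpha e^{L\max\{0,\,1+\alpha(\lambda)\}}=(3CX)^m\exp\Bigl(L\sum_\alpha(1+\alpha(\lambda))^-\Bigr).$$
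If the box meets $S$, then Lemma~\ref{key} applies to $\lambda$. The number of points, multiplied by the Haar density, is then
$$\ll X^me^{-Lh(\lambda)}\le T^{10}e^{-c\|\mu\|}.$$
Given $\rho>0$, (\ref{box}) also shows that the box misses $S$ for all $\|\mu\|\le\rho$, once $R$ is large in terms of $\rho$. The right side of (\ref{unfold}) is then $\ll T^{10}\int_{\|\mu\|>\rho}e^{-c\|\mu\|}\,d\mu$, and this integral tends to $0$ as $\rho\to\infty$.
\end{proof}

\section{The weighted number of generic orbits is $n$ per elliptic curve}

One rational orbit may contain several integral orbits, and we correct for this with weights. For $v\in V^\circ(\Q_p)$, put
$$M_p(v)=\#\{g\in G(\Z_p)\backslash G(\Q_p):gv\in V(\Z_p)\}.$$
This number is constant on $G(\Q_p)$-orbits. By properness it is finite and locally constant. For $v\in V(\Z_p)$, put $w_p(v)=1/M_p(v)$ if $v$ lies in $V^\circ$, is soluble over $\Q_p$, and has $\pi(v)\in\Z_p^2$. Otherwise put $w_p(v)=0$. Then $0\le w_p\le1$, and $w_p$ is locally constant on $V^\circ$. Finally, let $w^Y=\prod_{p\le Y}w_p$.

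\begin{theorem}\label{count}
For $n=3$ and $n=5$, we have
$$\lim_{Y\to\infty}\lim_{T\to\infty}\frac1{4T^{10}}\sum_{v\in\OO_n(T)}w^Y(v)=n.$$
\end{theorem}

\begin{proof}
For $v\in V^\circ(\R)$ with $H(v)\le1$ and $|v|\le R$, put
$$u_R(v)=1/\#\{\gamma\in G(\Z):|\gamma v|\le R\},$$
and put $u_R=0$ elsewhere. This function is bounded and has bounded support. By properness it is continuous almost everywhere. As $X\to\infty$, the points $(v/X,v)$ with $v\in V(\Z)$ equidistribute in $V(\R)\times\prod_{p\le Y}V(\Z_p)$. Hence
\begin{equation}\label{riemann}
\lim_{T\to\infty}\frac1{T^{10}}\sum_{v\in V(\Z)}u_R(v/X)\,w^Y(v)=\int_{V(\R)}u_R\ \prod_{p\le Y}\int_{V(\Z_p)}w_p.
\end{equation}
The non-generic $v$ form a thin set, so they contribute $o(T^{10})$ to the sum. The generic $v$ contribute exactly the sum of $w^Y$ over the orbits in $\OO_n(T)$ that meet $\{|v|\le RX\}$. By Theorem~\ref{tight}, it remains to evaluate the right side of (\ref{riemann}) as $R\to\infty$ and then $Y\to\infty$.

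Let $K$ be $\R$ or $\Q_p$, and let $\phi\geq0$ be measurable on $V(K)$. Integrating over the fibres of $\pi$, and using (\ref{jac}) and Theorem~\ref{models}(a), we obtain
$$\int_{V(K)}\phi=|J|\int_{K^2}\frac1{\#E_a(K)[n]}\sum_{v\in G(K)\backslash\pi^{-1}(a)(K)}\ \int_{G(K)}\phi(gv)\,dg\,da.$$
For $\phi=w_p$, Theorem~\ref{models}(c) shows that the inner integral is $\Vol(G(\Z_p))$ when $v$ is soluble and $a\in\Z_p^2$. Otherwise it is $0$. The number of soluble orbits is $\#(E_a(\Q_p)/nE_a(\Q_p))=|n|_p^{-1}\#E_a(\Q_p)[n]$, because $E_a(\Q_p)$ contains $\Z_p$ with finite index. For $\phi=u_R$ there is one orbit, and $\#E_a(\R)[n]=n$. When $a\in[-1,1]^2$, the inner integral increases to $\Vol(G(\Z)\backslash G(\R))$ as $R\to\infty$. Thus
$$\int w_p=|J/n|_p\,\Vol(G(\Z_p)),\qquad\lim_{R\to\infty}\int u_R=4\,|J/n|_\infty\,\Vol(G(\Z)\backslash G(\R)).$$
By the product formula, the limit in the theorem equals
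$$\Vol(G(\Z)\backslash G(\R))\prod_p\Vol(G(\Z_p)).$$
For $\widetilde G$ this product is $1$, since $\SL_n$ has Tamagawa number $1$~\cite{We}. Passing to $G$ leaves the real factor unchanged, and multiplies the factor at $p$ by $\#(\Z_p^\times/\Z_p^{\times n})/\#\mu_n(\Z_p)=|n|_p^{-1}$. So for $G$ the product is $n$.
\end{proof}

Let $r(a)$ be the rank of $E_a(\Q)$. By Theorem~\ref{models}(b) and Lemma~\ref{thin}(a), the number of generic soluble $G(\Q)$-orbits with $\pi(v)\in\Z^2$ and $H(v)\le T$ is
$$\Sigma_n(T)=\sum_{a\in\Z^2\setminus\Theta,\ H(a)\le T}(n^{r(a)}-1).$$
Let $G(\Q)v$ be one of them. Theorem~\ref{models}(c) gives $M_p(v)\ge1$ for all $p$. Since $\Z$ is a principal ideal domain, $G(\Z)\backslash G(\Q)$ is the restricted product of the sets $G(\Z_p)\backslash G(\Q_p)$. As $v$ has trivial stabilizer, $G(\Q)v$ contains exactly $\prod_pM_p(v)$ integral $G(\Z)$-orbits. Their total weight is
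\begin{equation}\label{class}
\sum_{v'\in G(\Z)\backslash(G(\Q)v\,\cap\,V(\Z))}w^Y(v')=\prod_{p>Y}M_p(v)\ge1.
\end{equation}

\begin{corollary}\label{few}
We have $\Sigma_3(T)\le(2.3+o(1))\cdot4T^{10}$.
\end{corollary}

\begin{proof}
Theorem~\ref{count} and (\ref{class}) give $\Sigma_5(T)\le(5+o(1))\cdot4T^{10}$. Now sum the inequality $3^r-1\le\frac45+\frac3{10}(5^r-1)$, which holds for all integers $r\ge0$.
\end{proof}

\section{A positive proportion of plane cubics fail the Hasse principle, and a positive proportion have a rational point (Proofs of Theorems \ref{main} and \ref{main2})}

From now on $n=3$, so $X=T$. We first check that large primes matter for few orbits.

\begin{lemma}\label{tail}
Let $\varepsilon>0$. For all sufficiently large $Y$, at most $(\varepsilon+o(1))T^{10}$ orbits $f\in\OO_3(T)$ have $w_p(f)\ne1$ for some $p>Y$.
\end{lemma}

\begin{proof}
We may assume that $\pi$ has $p$-integral coefficients for $p>Y$. Let $\mathcal R\subset\OO_3(T)$ consist of the orbits that have a linear factor over $\overline\F_p$ for some $p>Y$. The cubics with a linear factor, including $0$, form a closed subscheme of $\A^{10}_\Z$ of codimension $2$. Ekedahl's lemma~\cite{Ek} states that the integer points reducing into a fixed subscheme of codimension at least $2$, modulo some $p>Y$, have upper density tending to $0$ as $Y\to\infty$. With Theorem~\ref{tight}, this gives $\#\mathcal R\le(\varepsilon/4+o(1))T^{10}$ for large $Y$.

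Suppose that $f\notin\mathcal R$, but that $w_p(f)\neq1$ for some $p>Y$. An absolutely irreducible cubic over $\F_p$ has a smooth $\F_p$-point, so $f$ is soluble over $\Q_p$ for all $p>Y$. Hence $M_p(f)>1$ for some $p>Y$. Take the least such $p$; \emph{it depends only on the rational orbit of $f$}. By the elementary divisor theorem, we may change $f$ within its $G(\Z)$-orbit so that
$$p^{-i-j}f(x,p^iy,p^jz)\in V(\Z)\qquad\text{for some }0\le i\le j\text{ with }j\ge1.$$
If $i=0$, then $z$ divides $f$ modulo $p$, which is excluded. So $i\ge1$. The coefficient of $x^3$ in $f$ is then divisible by $p^2$, and those of $x^2y$ and $x^2z$ by $p$. It follows that
$$f'=p^{-2}f(x,py,pz)\in G(\Q)f$$
is integral and is divisible by $x$ modulo $p$. Thus $f'\in\mathcal R$. Also $f'\not\equiv0\pmod p$, since otherwise $f$ would reduce to a form in $y$ and $z$ alone.

The orbit of $f'$ determines $p$. The orbit of $f=p^{-1}f'(px,y,z)$ is then determined by a choice among the at most three linear factors of $f'$ modulo $p$. So there are at most $3\,\#\mathcal R$ such orbits $f$, and at most $4\,\#\mathcal R$ exceptions in all.
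\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $R$ and $Y$ large. Consider the orbits $f\in\OO_3(T)$ that meet $\{|f|\le RT\}$, have $w^Y(f)>0$, and have $w_p(f)=1$ for all $p>Y$. By Theorems~\ref{tight} and~\ref{count} and Lemma~\ref{tail}, their total weight $\sum w^Y(f)$ is at least $2.9\cdot4T^{10}$ for all large $T$.

Each of these orbits is soluble over $\R$ and over every $\Q_p$, has $\pi(f)\in\Z^2$, and has $M_p(f)=1$ for all $p>Y$. By (\ref{class}) and Corollary~\ref{few}, those that are soluble over $\Q$ have total weight at most $\Sigma_3(T)\le2.4\cdot4T^{10}$ for large $T$. The others have total weight at least $2T^{10}$. Since $w^Y\le1$, at least $2T^{10}$ integral cubics with $|f|\le RT$ fail the Hasse principle.

The region $B$ contains a cube $\{|f|\le\delta\}$ with $\delta>0$. Taking $T=\delta t/R$ gives $N_\fail(t,B)\ge2(\delta/R)^{10}t^{10}$ for all large $t$. Since $B$ is bounded, $N_\tot(t,B)=O(t^{10})$.
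\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By \cite{BSk} and the thinness of $\Theta$, there are $\gg T^{10}$ pairs $a\in\Z^2\setminus\Theta$ with $H(a)\le T$ and $r(a)=1$. Hence $\Sigma_3(T)\gg T^{10}$. By (\ref{class}), $\OO_3(T)$ contains $\gg T^{10}$ orbits that are soluble over $\Q$. By Theorem~\ref{tight}, at least half of them meet $\{|f|\le RT\}$ for a suitable fixed $R$. We pass to $tB$ as before.
\end{proof}

\end{document}
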